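\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\vp{\varphi}
\def\eps{\varepsilon}
\def\ds{\displaystyle}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title[A short proof of strong localization]
{A short proof of strong localization of invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The Forn{\ae}ss--Nikolov theorem on quantitative localization of the
Kobayashi, Azukawa and Sibony metrics and of the squeezing function is proved in an
elementary way. One gluing construction treats all four invariants, and no antipeak
functions, cut-offs or weak localization theorems are needed. It is also shown that
the Sibony metric localizes strongly without any smoothness of the peak function.
\end{abstract}

\maketitle

\section{Introduction}

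We write $\D$ for the unit disc and $B_r$ for the ball $\{|w|<r\}$ in $\C^n.$ All
neighborhoods are open, and (p)sh stands for (pluri)subharmonic. We say that a function
$u$ has a \emph{pole} at $z$ if $u\le\log|\cdot-z|+C$ near $z$ for some constant $C.$

For an open set $D\subset\C^n,$ $z\in D$ and $X\in\C^n,$ consider the Green function
$$g_D(z,w)=\sup\{u(w): u<0\mbox{ is psh on }D\mbox{ and has a pole at }z\}$$
and the metrics of Kobayashi, Azukawa and Sibony:
\begin{align*}
K_D(z;X)&=\inf\{|\alpha|: f\in\mathcal O(\D,D),\ f(0)=z,\ \alpha f'(0)=X\},\\
A_D(z;X)&=\limsup_{0\neq\lambda\to0}|\lambda|^{-1}\exp g_D(z,z+\lambda X),\\
S_D(z;X)&=\sup_v L_v(z;X)^{1/2}.
\end{align*}
Here $v:D\to[0,1)$ runs through the log-psh functions that vanish at $z$ and are $C^2$
near $z,$ and $L_v$ denotes the Levi form. Each of the three metrics decreases when $D$
is enlarged.

The squeezing function $\sigma_D(z)$ is the supremum of the $t>0$ for which some
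injective holomorphic map $F:D\to B_1$ satisfies $F(z)=0$ and $B_t\subset F(D).$
It is $0$ if there is no such map.

A \emph{psh peak function} for $p\in\partial D$ is a psh function $\vp$ on $D$ which
tends to $0$ at $p$ and has $\sup_{D\setminus U}\vp<0$ for every neighborhood $U$ of $p.$
In particular, $\vp<0$ on $D.$

Localization of $K_D$ in the presence of such a function goes back to \cite{Ber,Gau}.
Holomorphic peak functions are used in \cite{Nik} for $A_D,$ and in \cite{FR} for
quantitative estimates of $K_D.$ A qualitative statement for $\sigma_D$ is
\cite[Proposition 2]{NV}. Our purpose is to simplify the proof of the following result
of Forn{\ae}ss and Nikolov \cite[Theorem 1]{FN}.

\begin{thm}\label{thm}
Let $\vp$ be a psh peak function for a boundary point $p$ of a domain $D\subset\C^n,$
and let $M\in\{K,A,S\}.$ For $M=S,$ suppose also that $\vp$ is $C^2$ near $p.$ Then
every bounded neighborhood $U$ of $p$ contains a neighborhood $V$ of $p$ such that,
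for some $m>0$ and all $z\in D\cap V,$ $X\in\C^n,$
\begin{equation}\label{in}
M_D(z;X)\ge e^{m\vp(z)}M_{D\cap U}(z;X),
\end{equation}
\begin{equation}\label{si}
\sigma_{D\cap U}(z)\ge e^{m\vp(z)}\sigma_D(z).
\end{equation}

\noindent $(\ast)$ For bounded $D,$ every neighborhood $V\Subset U$ of $p$ has this
property.
\end{thm}

As $M_D\le M_{D\cap U}$ and $\sigma_{D\cap U}\le1,$ it follows that, for $z\to p,$

(i) $M_D(z;X)/M_{D\cap U}(z;X)\to1$ uniformly in $X\neq0;$

(ii) if $\sigma_D(z)\to1,$ then $\sigma_{D\cap U}(z)\to1.$
\smallskip

In \cite{FN}, each metric has its own construction. For $K_D$ and $\sigma_D,$ one passes
from $\vp$ to an antipeak function (by \cite{Gau}), then to a bounded psh function which
is strictly psh near $p,$ and then, by a cut-off, to psh functions with prescribed poles.
The recent paper \cite{JK} on the Kobayashi--Eisenman volume takes the same route.
The case of $S_D$ rests on a modification of a proof in \cite{Nik}, and $(\ast)$ on
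three separate weak localization theorems.

We avoid these steps by two observations. First, negative psh functions $\theta_a$ with
a pole at $a$ are obtained by simply truncating $\log|\cdot-a|+k\vp.$ Second, the one
formula $\max\{u,2\theta_a\}$ then handles all four invariants. It does so for an
arbitrary $V\Subset U,$ so that $(\ast)$ is proved at the same time. In Section
\ref{further} we remove the smoothness assumption from (i).
\smallskip

\noindent{\it Remark.} The individual devices have earlier sources. The truncation in
Lemma \ref{pole} is the one applied in \cite{FN} to $g_{D\cap U}.$ Adding $m\vp$ to a
competitor, and gluing $m\vp$ to a function with a pole on $\partial U,$ are also ideas
from \cite{FN}. The pole of double order and the $\eps$-perturbation of a Sibony
competitor come from \cite[Lemma 5]{FL}. Analytic discs are used for $K_D$ and
$\sigma_D$ as in \cite{Roy} and \cite{NV}. No result of these papers is assumed.

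\section{Proof of Theorem \ref{thm}}\label{proof}

We use four textbook facts (see e.g. \cite{JP,Kli}):

(a) if $s<0$ is sh on $\D$ and has a pole at $\lambda,$ then $s(0)\le\log|\lambda|$
(the Schwarz lemma);

(b) the Green function $g_\Omega(z,\cdot)$ of an open set $\Omega$ is psh and has a pole
at $z;$

(c) a sh function which is bounded above on a punctured disc extends to a sh function on
the disc, and $s(0)=\limsup_{0\ne\lambda\to0}s(\lambda)$ for every $s$ sh near $0;$

(d) a sum of log-psh functions is log-psh.
\smallskip

From now on, $p=0.$

\begin{lemma}\label{pole} There are $r,k>0$ such that for each $a\in D\cap B_r$ some
psh function $\theta_a<0$ on $D$ satisfies
\begin{equation}\label{th}
\log|\cdot-a|-k\le\theta_a\le\log|\cdot-a|\quad\mbox{on }D\cap B_r.
\end{equation}
If $D$ is bounded, then $r$ may be prescribed.
\end{lemma}

\begin{proof} For bounded $D,$ take $\theta_a=\log|\cdot-a|-k$ with
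$k=\log(1+\operatorname{diam}D).$

In general, multiply $\vp$ by a positive constant so that $\vp<-2$ on
$D\setminus B_{1/2}.$ Choose $r\in(0,1/6)$ with $\vp>-1$ on $D\cap B_{3r},$ and put
$$k=-\log r,\qquad h_a=\log|\cdot-a|+k\vp.$$
Then $h_a>-2k$ on $D\cap(B_{3r}\setminus B_{2r}).$ Moreover, $h_a<-2k$ on
$D\cap\partial B_{1/2},$ and hence near this set, by upper semicontinuity. Therefore
$$\theta_a=\begin{cases}
h_a&\mbox{on }D\cap B_{3r},\\
\max\{h_a,-2k\}&\mbox{on }D\cap(B_{1/2}\setminus B_{2r}),\\
-2k&\mbox{on }D\setminus B_{1/2}
\end{cases}$$
is well defined and psh. It is negative because $|\cdot-a|<1$ on $B_{1/2},$ and
\eqref{th} holds because $-1<\vp<0$ on $D\cap B_r.$
\end{proof}

We first prove \eqref{in} and \eqref{si} for \emph{arbitrary} neighborhoods
$V\Subset U\Subset B_r$ of $0.$ Fix an open set $W$ with $V\Subset W\Subset U.$
Since $\partial W$ is at positive distance from $V\cup\partial U,$ \eqref{th} gives
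a constant $c>0$ such that
$$2\theta_a>-c\ \mbox{ near }D\cap\partial W\quad\mbox{for all }
a\in D\cap(V\cup\partial U).$$
Consider such a point $a$ and a function $u$ with the property
\begin{equation}\label{ad}
u<0\mbox{ is psh on }D\cap U,\qquad u<-c\mbox{ on }D\cap\partial W.
\end{equation}
Then $u<2\theta_a$ near $D\cap\partial W,$ and so
\begin{equation}\label{gl}
u_a=\begin{cases}
\max\{u,2\theta_a\}&\mbox{on }D\cap W,\\
2\theta_a&\mbox{on }D\setminus W
\end{cases}
\end{equation}
is a negative psh function on $D.$

Take a neighborhood $V_0\subset V$ of $0,$ so small that $\vp\in C^2(D\cap V_0)$ if
$M=S,$ and choose $m>0$ with $m\vp\le-2c$ on $D\setminus V_0.$ In particular, $m\vp$
satisfies \eqref{ad}. Fix $z\in D\cap V$ and put $\rho=e^{m\vp(z)}<1.$ We may suppose
that $\rho>0$ and $X\ne0.$
\smallskip

{\it The case $M=K.$} We claim that
\begin{equation}\label{disc}
f(\rho\D)\subset U\quad\mbox{whenever }f\in\mathcal O(\D,D),\ f(0)=z.
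\end{equation}
Indeed, if $a=f(\lambda)\in\partial U,$ apply \eqref{gl} to $u=m\vp.$ Since
$u_a=2\theta_a$ near $a,$ the function $u_a\circ f$ has a pole at $\lambda.$ By (a),
$$\log\rho=m\vp(z)\le u_a(f(0))\le\log|\lambda|.$$
Thus the connected set $f(\rho\D),$ which contains $z,$ misses $\partial U.$ This proves
\eqref{disc}. Replacing each competitor $f$ for $K_D(z;X)$ by $f(\rho\,\cdot),$ we
get \eqref{in}.
\smallskip

{\it The case $M=A.$} Apply \eqref{gl} to $u=g_{D\cap U}(z,\cdot)+m\vp$ and $a=z.$
By (b) and \eqref{th}, $u_z$ has a pole at $z,$ whence $g_D(z,\cdot)\ge u_z\ge u$ on
$D\cap W.$ By (c), the function
$$s(\lambda)=g_{D\cap U}(z,z+\lambda X)-\log|\lambda|,\qquad
s(0)=\log A_{D\cap U}(z;X),$$
is sh near $0.$ So is $s(\lambda)+m\vp(z+\lambda X),$ and therefore
$$\log A_D(z;X)\ge\limsup_{0\ne\lambda\to0}\bigl(s(\lambda)+m\vp(z+\lambda X)\bigr)
=s(0)+m\vp(z).$$
This is \eqref{in}.
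\smallskip

{\it The case $M=S.$} Put $\psi=m\vp$ if $z\in V_0,$ and $\psi\equiv-2c$ if not.
Either way, $\psi$ satisfies \eqref{ad}, is $C^2$ near $z,$ and has
$\psi(z)\ge m\vp(z).$

Let $v$ be a competitor for $S_{D\cap U}(z;X)$ and let $0<\eps<1.$ The function
$$v_\eps=(1-\eps)v+\eps|\cdot-z|^2/(2r)^2$$
is less than $1$ on $D\cap U,$ and log-psh by (d). Apply \eqref{gl} to
$u=\frac12\log v_\eps+\psi$ and $a=z.$ Near $z$ we have, with some constant $C,$
$$u\ge\log|\cdot-z|-C\ge2\log|\cdot-z|\ge2\theta_z.$$
Hence $e^{2u_z}$ equals $v_\eps e^{2\psi}$ near $z,$ and is a competitor for $S_D(z;X).$
Since $v_\eps$ and its gradient vanish at $z,$
$$S_D(z;X)^2\ge e^{2\psi(z)}L_{v_\eps}(z;X)\ge(1-\eps)e^{2\psi(z)}L_v(z;X).$$
As $v$ and $\eps$ are arbitrary,
\begin{equation}\label{sib}
S_D(z;X)\ge e^{\psi(z)}S_{D\cap U}(z;X),
\end{equation}
which gives \eqref{in}.
\smallskip

{\it The case $\sigma_D.$} Let $F:D\to B_1$ be injective and holomorphic, with $F(z)=0$
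and $B_t\subset F(D).$ Applying \eqref{disc} to the discs
$\lambda\mapsto F^{-1}(\lambda y),$ $y\in B_t,$ we see that
$B_{\rho t}\subset F(D\cap U).$ This proves \eqref{si}.
\smallskip

{\it Finally,} let $U$ be any bounded neighborhood of $0.$ If $D$ is bounded, choose $r$
in Lemma \ref{pole} so that $U\Subset B_r;$ this gives $(\ast).$ Otherwise, apply the
above to a neighborhood $U'\Subset U\cap B_r$ of $0.$ Both \eqref{in} and \eqref{disc}
remain true when $U'$ is enlarged to $U,$ and \eqref{si} was deduced from \eqref{disc}
alone.\qed

\section{Further results}\label{further}

The smoothness of $\vp$ served only to make $\psi$ of class $C^2$ near $z.$ This can be
arranged in another way. Put $\ds\vp_\ast(z)=\liminf_{w\to z}\vp(w).$

\begin{proposition}\label{rough} Let $\vp$ be any psh peak function for a boundary point
$p$ of a domain $D\subset\C^n.$ Then every bounded neighborhood $U$ of $p$ contains a
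neighborhood $V$ of $p$ such that, for some $m>0,$
$$S_D(z;X)\ge e^{m\vp_\ast(z)}S_{D\cap U}(z;X),\quad z\in D\cap V,\ X\in\C^n.$$
For bounded $D,$ every neighborhood $V\Subset U$ of $p$ has this property.
\end{proposition}

\begin{proof} As before, it suffices to treat $V\Subset U\Subset B_r.$ We keep the
notation of Section \ref{proof}, with $V_0=V,$ and may suppose that
$\vp_\ast(z)>-\infty.$ Let $t<m\vp_\ast(z);$ note that $t<0.$ The proof of \eqref{sib}
applies to every $\psi$ which satisfies \eqref{ad} and is $C^2$ near $z.$ So it is enough
to find such a $\psi$ equal to $t$ near $z.$

Choose $t'>t$ and a ball $B\Subset D\cap V$ centered at $z$ such that $m\vp>t'$ near
$\overline B.$ For $\alpha>0,$ the function
$$\eta=m\vp+t\Bigl(1-\frac{|\cdot-z|^\alpha}{(2r)^\alpha}\Bigr)$$
is psh, and $\eta\le m\vp$ on $D\cap U.$ If $\alpha$ is small, then $\eta>t$ near
$\partial B.$ On the other hand, $\eta(z)=m\vp(z)+t<t,$ so that $\eta<t$ near $z.$
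Hence we may take $\psi=\max\{\eta,t\}$ on $B$ and $\psi=\eta$ on the rest of $D\cap U.$
\end{proof}

Since $\vp_\ast(z)\to0$ as $z\to p,$ statement (i) holds for the Sibony metric with no
regularity assumption on $\vp.$ If $\vp$ is continuous near $p,$ then $\vp_\ast=\vp$
there, and \eqref{in} itself holds for $M=S$ near $p.$

\end{document}
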